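\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A trial-state proof of convexity in the number of electrons]{A trial-state proof that the ground-state energy is convex in the number of electrons in one dimension}
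\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvalho Corso recently showed that the ground-state energy of fermions on the line is convex in the particle number, for every convex non-increasing repulsion and every external potential in $\mH^{-1}_{\rm unif}(\R)$. We give a short variational proof of this theorem in full generality. From states with $n-1$ and $n+1$ particles we build an explicit trial state for two systems of $n$ particles, by taking absolute values of parity components. The new state has the same kinetic energy, the same total density, and no more interaction energy. The proof uses no discretization, no Pr\'ekopa--Leindler inequality, and no smoothing of the potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}

Does it cost more energy to remove a second electron from a molecule than to remove the first? In terms of the ground-state energies $E_n$ of $n$ electrons in a fixed external potential, the question is whether
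\begin{equation}\label{eq:convexity}
E_{n+1}+E_{n-1}\geq 2E_n .
\end{equation}
This inequality underlies density functional theory at fractional particle number \cite{PPLB}, and it was posed as an open problem by Lieb \cite{Lieb83} and Simon \cite{Simon}. It holds for non-interacting fermions. In three dimensions it can fail, both for hard spheres \cite{Lieb83} and for Coulomb systems with nuclei of small fractional charge \cite{DLN24}.

The situation on the line is better. Di Marino, Lewin and Nenna \cite{DLN25} proved \eqref{eq:convexity} for classical particles with a convex non-increasing repulsion, and Carvalho Corso \cite{Corso} recently settled the quantum case. His proof, the only one we know of, begins on a lattice. There, configurations are encoded by height functions, and the partition function is approximated by a sum over paths. A rearrangement lemma from \cite{DLN25} and the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL} then show that the partition function is log-concave in $n$. The theorem follows by sending the temperature to zero, passing to the continuum with finite element estimates, removing the regularizations of both potentials, and letting the box grow.

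The purpose of this note is to replace all of these steps by the choice of one trial function.

\subsection{Main result}

Let $w:(0,\infty)\to[0,\infty)$ be measurable. Let $v\in\mH^{-1}_{\rm unif}(\R;\R)$, that is, $v$ is a real distribution with $\sup_{t\in\R}\norm{v}_{\mH^{-1}((t,t+1))}<\infty$. For any $u\in\mL^2(\R^m)$, we write $\rho_u$ for the sum of the $m$ one-dimensional marginals of $|u|^2$. Thus
\begin{equation}\label{eq:density}
\int_\R\phi\,\rho_u=\int_{\R^m}\sum_{j=1}^m\phi(z_j)\,|u(z)|^2\dd z\qquad\text{for all }\phi\in\mL^\infty(\R),
\end{equation}
and for antisymmetric $u$ this is the usual single-particle density. We set $E_0(v,w)=0$ and, for $m\geq1$,
\begin{equation}\label{eq:energy}
E_m(v,w)\coloneqq\inf_{\Psi}\Big\{\norm{\nabla\Psi}^2+\inner{v,\rho_\Psi}+\int_{\R^m}\sum_{i<j}w(|z_i-z_j|)\,|\Psi(z)|^2\dd z\Big\},
\end{equation}
where $\Psi$ runs over the antisymmetric functions in $\mH^1(\R^m)$ with $\norm{\Psi}=1$. Norms without a subscript are $\mL^2$ norms. The meaning of $\inner{v,\rho_\Psi}$ is recalled in the proof of Lemma~\ref{lem:onebody}. We reprove the following result, which is \cite[Theorem~1.1]{Corso}.

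\begin{theorem}[Convexity in the particle number]\label{thm:main}
If $w:(0,\infty)\to[0,\infty)$ is convex and non-increasing and $v\in\mH^{-1}_{\rm unif}(\R;\R)$, then
\[
E_{n+1}(v,w)+E_{n-1}(v,w)\geq 2E_n(v,w)\qquad\text{for all }n\geq1 .
\]
\end{theorem}

\begin{remark}[Generality]
The interaction may be arbitrarily singular at the origin, and none of the infima has to be attained. Apart from elementary properties of $\mH^1$ functions, the proof below is self-contained.
\end{remark}

\begin{remark}[Idea of the proof]
List the particles of the smaller system from left to right as $x_1,\dots,x_{n-1}$, and those of the larger one as $p,y_1,\dots,y_{n-1},q$. We would like to hand the last particle $q$ over to the smaller system. To make room for it, we split the joint wave function into parts that are even or odd under each swap $x_i\leftrightarrow y_i$, and replace every part by the function of the same modulus and parity that is non-negative where all $x_i<y_i$. By orthogonality, one-body quantities do not change. As a function of the signs $\sgn(y_i-x_i)$, the interaction after the handover is a ferromagnetic Ising energy in a non-negative field, so this replacement is favourable.
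\end{remark}

\begin{remark}[Origin of the ideas]
Comparing the pairs $(n-1,n+1)$ and $(n,n)$ by redistributing particles is the approach of \cite{DLN25,Corso}. That the signs of the difference of two copies of a system with convex interactions form a ferromagnet is the basis of Sheffield's cluster swapping, which yields log-concavity results for classical random surfaces \cite[Section~8.2.2]{Sheffield}. Inequality \eqref{eq:griffiths} below is a wave-function analogue of Griffiths' first inequality \cite{Griffiths}, used with duplicated variables in the spirit of Ginibre \cite{Ginibre}. Lowering an energy by taking absolute values in a well-chosen representation is a classical device \cite{LM,Lieb89}, and so is the restriction to ordered particles \cite{Girardeau,LM}. For $n=2$ and a non-negative wave function, our construction is the two-point rearrangement known as polarization \cite{BS}. The contribution of this note is the trial function \eqref{eq:G} and its use for \eqref{eq:convexity}, which we have not found in the literature.
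\end{remark}

\section{Transferring a particle between ordered systems}

This section contains the main step, in which the external potential plays no role. All functions are real-valued, and $w$ is as in Theorem~\ref{thm:main}.

We build the ordering of the particles into the interaction by setting
\[
w(r)\coloneqq+\infty\quad\text{for }r\leq0,\qquad\qquad W(z)\coloneqq\sum_{1\leq i<j\leq m}w(z_j-z_i)\quad\text{for }z\in\R^m,
\]
with the convention $\infty\cdot0=0$. The extended $w$ is non-increasing on $\R$, and $W$ is finite exactly on $\Omega_m\coloneqq\{z_1<\dots<z_m\}$. Fix $n\geq1$ and write the points of $\R^{2n}$ as $(x,y,p,q)$, with $x,y\in\R^{n-1}$ and $p,q\in\R$. For $n=1$ the variables $x,y$ are absent.

\begin{theorem}[Particle transfer]\label{thm:transfer}
For every $F\in\mH^1(\R^{2n})$ there is $G\in\mH^1(\R^{2n})$ such that
\begin{equation}\label{eq:preserved}
\norm{G}=\norm{F},\qquad\norm{\nabla G}=\norm{\nabla F},\qquad\rho_G=\rho_F,
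\end{equation}
and
\begin{equation}\label{eq:transfer}
\int_{\R^{2n}}\big(W(p,y)+W(x,q)\big)\,G^2\leq\int_{\R^{2n}}\big(W(x)+W(p,y,q)\big)\,F^2 .
\end{equation}
\end{theorem}

We use two standard facts about a real function $u\in\mH^1(\R^d)$.
\begin{itemize}
\item[(a)] The function $|u|$ is in $\mH^1$, and $\big|\nabla|u|\big|=|\nabla u|$ almost everywhere \cite[Theorem~6.17]{LL}. If $u$ is odd under the reflection in a hyperplane, then $u$ and $|u|$ have zero trace on that hyperplane.
\item[(b)] Suppose that $u$ has zero trace on finitely many hyperplanes, and that $\chi$ is constant on each of the cells into which they cut $\R^d$. Then $\chi u\in\mH^1$ and $\nabla(\chi u)=\chi\nabla u$. Indeed, integration by parts on each cell produces no boundary terms.
\end{itemize}

\subsection{Swaps and parity components}

For $i\in\cI\coloneqq\{1,\dots,n-1\}$, let $\tau_i$ be the reflection of $\R^{2n}$ that swaps $x_i$ and $y_i$. These reflections commute. Given $S\subset\cI$, we say that $u$ has \emph{parity} $S$ if $u\circ\tau_i=-u$ for $i\in S$ and $u\circ\tau_i=u$ for $i\notin S$. Functions of parity $\emptyset$ are called \emph{invariant}. For example,
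\[
\sigma_S\coloneqq\prod_{i\in S}\sgn(y_i-x_i)
\]
has parity $S$. We discard the null set on which some $x_i=y_i$, so that $\sigma_S=\pm1$.

If $u$ and $u'$ have parities $S$ and $S'$, then both $uu'$ and $\nabla u\cdot\nabla u'$ have parity $S\triangle S'$, the symmetric difference. An integrable function of parity $S\neq\emptyset$ has integral zero.

Splitting $F$ into its even and odd parts under each $\tau_i$ in turn, we obtain $F=\sum_{S\subset\cI}F_S$, where $F_S\in\mH^1(\R^{2n})$ has parity $S$. The trial function is
\begin{equation}\label{eq:G}
G\coloneqq\sum_{S\subset\cI}G_S,\qquad G_S\coloneqq\sigma_S\,|F_S| .
\end{equation}
Since $|F_S|$ is invariant, $G_S$ has parity $S$.

\subsection{Proof of the particle transfer theorem}

The first lemma collects the consequences of parity.

\begin{lemma}[Parity identities]\label{lem:parity}
The function $G$ belongs to $\mH^1(\R^{2n})$ and satisfies \eqref{eq:preserved}. Moreover, for every bounded measurable invariant $\Theta\geq0$ and every $T\subset\cI$,
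\begin{equation}\label{eq:griffiths}
\int\Theta\,G^2=\int\Theta\,F^2\qquad\text{and}\qquad\int\Theta\,\sigma_T\,G^2\geq\Big|\int\Theta\,\sigma_T\,F^2\Big| .
\end{equation}
\end{lemma}

\begin{proof}
By (a), $|F_S|$ has zero trace on $\{x_i=y_i\}$ for each $i\in S$. Hence (b) gives $G_S\in\mH^1$ and $|\nabla G_S|=|\nabla F_S|$ almost everywhere. Cross terms integrate to zero by parity, so
\[
\norm{\nabla G}^2=\sum_S\norm{\nabla G_S}^2=\sum_S\norm{\nabla F_S}^2=\norm{\nabla F}^2 .
\]
Next, $\Theta\sigma_TF_SF_{S'}$ and $\Theta\sigma_TG_SG_{S'}$ integrate to zero unless $S'=S\triangle T$. Since $\sigma_T\sigma_S\sigma_{S\triangle T}=1$, we find
\[
\int\Theta\,\sigma_T\,F^2=\sum_S\int\Theta\,\sigma_T\,F_S\,F_{S\triangle T},\qquad
\int\Theta\,\sigma_T\,G^2=\sum_S\int\Theta\,|F_S|\,|F_{S\triangle T}| .
\]
For $T=\emptyset$ the two sums coincide, and in general the second dominates the absolute value of the first. This proves \eqref{eq:griffiths}. The choice $\Theta=1$ gives $\norm G=\norm F$. Finally, for bounded $\phi\geq0$ the function $\Theta=\phi(p)+\phi(q)+\sum_i(\phi(x_i)+\phi(y_i))$ is invariant, so $\rho_G=\rho_F$ by \eqref{eq:density}.
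\end{proof}

The second lemma restates \eqref{eq:griffiths} in a form that allows infinite values.

\begin{lemma}[Ferromagnetic comparison]\label{lem:ferro}
Let $T\subset\cI$, and let $A,B:\R^{2n}\to[0,\infty]$ be measurable and invariant, with $A\leq B$. Define
\[
V^+\coloneqq\begin{cases}A&\text{if }\sigma_T=1,\\ B&\text{if }\sigma_T=-1,\end{cases}
\qquad\qquad
V^-\coloneqq\begin{cases}B&\text{if }\sigma_T=1,\\ A&\text{if }\sigma_T=-1.\end{cases}
\]
Then $\int V^+G^2\leq\int V^\pm F^2$ for both choices of sign.
\end{lemma}

\begin{proof}
If $A$ and $B$ are bounded, write $V^\pm=\frac12(A+B)\mp\frac12(B-A)\sigma_T$ and apply \eqref{eq:griffiths} to the two terms. In general, apply the bounded case to $\min(A,k)$ and $\min(B,k)$, and use monotone convergence as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Only \eqref{eq:transfer} remains to be shown. With $P_{ij}\coloneqq w(x_j-x_i)+w(y_j-y_i)$, the two interactions are
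\begin{align*}
W(p,y)+W(x,q)&=\sum_{i<j}P_{ij}+\sum_iw(y_i-p)+\sum_iw(q-x_i),\\
W(x)+W(p,y,q)&=\sum_{i<j}P_{ij}+\sum_iw(y_i-p)+\sum_iw(q-y_i)+w(q-p).
\end{align*}
We drop $w(q-p)\geq0$ and compare the remaining terms one by one. The functions $a_i\coloneqq\min(x_i,y_i)$ and $b_i\coloneqq\max(x_i,y_i)$ are invariant. We have $(x_i,y_i)=(a_i,b_i)$ if $\sigma_{\{i\}}=1$, and $(x_i,y_i)=(b_i,a_i)$ otherwise. Hence each term has the form considered in Lemma~\ref{lem:ferro}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
T&A&B&\text{terms}\\ \hline
\{i,j\}&w(a_j-a_i)+w(b_j-b_i)&w(a_j-b_i)+w(b_j-a_i)&V^+=P_{ij}\\
\{i\}&w(b_i-p)&w(a_i-p)&V^+=w(y_i-p)\\
\{i\}&w(q-a_i)&w(q-b_i)&V^+=w(q-x_i)\\[-3pt]
&&&V^-=w(q-y_i)
\end{array}
\]
In the last two cases, $A\leq B$ because $w$ is non-increasing. In the first case, $B=\infty$ if $a_j\leq b_i$. If instead $a_j>b_i$, the numbers $a_j-a_i$ and $b_j-b_i$ lie in the interval $[a_j-b_i,\,b_j-a_i]\subset(0,\infty)$ and have the same sum as its endpoints, so $A\leq B$ because $w$ is convex. Lemma~\ref{lem:ferro} therefore gives
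\begin{gather*}
\int P_{ij}\,G^2\leq\int P_{ij}\,F^2,\qquad\int w(y_i-p)\,G^2\leq\int w(y_i-p)\,F^2,\\
\int w(q-x_i)\,G^2\leq\int w(q-y_i)\,F^2 .
\end{gather*}
Summing these inequalities proves \eqref{eq:transfer}.
\end{proof}

\section{From ordered systems to fermions}

We now deduce Theorem~\ref{thm:main} from the variational principle. For real $u\in\mH^1(\R^m)$, with no symmetry assumed, set
\[
\cT[u]\coloneqq\norm{\nabla u}^2+\inner{v,\rho_u},\qquad\cE[u]\coloneqq\cT[u]+\int_{\R^m}W\,u^2 .
\]

\subsection{The external potential and antisymmetry}

The two lemmas of this subsection are standard, and we prove them for completeness. For bounded $v$, the first one is just Fubini's theorem.

\begin{lemma}[One-body energy]\label{lem:onebody}
There is $C=C(v)$ such that $-Cm\norm u^2\leq\cT[u]<\infty$ for all real $u\in\mH^1(\R^m)$. If $u\in\mH^1(\R^k\times\R^l)$ is real, then
\begin{equation}\label{eq:slices}
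\cT[u]=\int_{\R^l}\cT[u(\cdot,\eta)]\dd\eta+\int_{\R^k}\cT[u(\xi,\cdot)]\dd\xi ,
\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
Let $\cX$ be the Banach space of all $\rho\in\mH^1_{\rm loc}(\R)$ with $\norm\rho_\cX\coloneqq\sum_{s\in\Z}\norm\rho_{\mH^1((s,s+1))}<\infty$. Through a periodic partition of unity, $v$ acts as a bounded linear functional on $\cX$, and this is the meaning of $\inner{v,\rho}$. On a unit interval $J$ we have
\[
\norm{\varphi^2}_{\mH^1(J)}\leq2\norm\varphi_{\mL^\infty(J)}\norm\varphi_{\mH^1(J)}\lesssim\norm\varphi_{\mL^2(J)}^{1/2}\norm\varphi_{\mH^1(J)}^{3/2}.
\]
By Young's inequality and summation over $J$, the quadratic map $\varphi\mapsto\varphi^2$ is continuous from $\mH^1(\R)$ to $\cX$, and $\norm{\varphi^2}_\cX\leq\varepsilon\norm{\varphi'}^2+C_\varepsilon\norm\varphi^2$ for every $\varepsilon>0$. This gives the stated bounds for $m=1$.

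For general $m$, let $u_{j,\zeta}$ be $u$ as a function of its $j$th variable, with the others frozen at $\zeta\in\R^{m-1}$. The map $\zeta\mapsto u_{j,\zeta}$ lies in $\mL^2(\R^{m-1};\mH^1(\R))$. Hence $\rho_u=\sum_j\int u_{j,\zeta}^2\dd\zeta$ is a Bochner integral in $\cX$, and $v$ may be applied under the integral sign. We obtain
\[
\cT[u]=\sum_{j=1}^m\int_{\R^{m-1}}\cT[u_{j,\zeta}]\dd\zeta ,
\]
with absolutely convergent integrals. The bounds follow from the case $m=1$, and \eqref{eq:slices} follows from Fubini's theorem.
\end{proof}

\begin{lemma}[Ordering the particles]\label{lem:order}
For every $m\geq1$, the energy $E_m(v,w)$ is finite and
\[
E_m(v,w)=\inf\big\{\cE[u]:u\in\mH^1(\R^m;\R),\ \norm u=1\big\}.
\]
\end{lemma}

\begin{proof}
The quadratic form in \eqref{eq:energy} is the sum of its values on the real and imaginary parts of $\Psi$, so we may take $\Psi$ real. By (a), an antisymmetric $\Psi\in\mH^1$ has zero trace on every hyperplane $\{z_i=z_j\}$. By (b), the function $u\coloneqq\sqrt{m!}\,\mathbf 1_{\Omega_m}\Psi$ is then in $\mH^1(\R^m)$, with $\nabla u=\sqrt{m!}\,\mathbf 1_{\Omega_m}\nabla\Psi$. Since $\Psi^2$ and $|\nabla\Psi|^2$ are symmetric, we have $\norm u=\norm\Psi$ and $\rho_u=\rho_\Psi$, and $\cE[u]$ equals the energy of $\Psi$ in \eqref{eq:energy}.

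Conversely, any $u$ with $\cE[u]<\infty$ vanishes almost everywhere outside $\Omega_m$. It therefore arises in this way from $\Psi=(m!)^{-1/2}\sum_\pi\sgn(\pi)\,u\circ\pi$, where $\pi$ runs over the permutations of the coordinates. So the two infima agree. They are finite by Lemma~\ref{lem:onebody}, since $W\geq0$ and $W$ is bounded on compact subsets of $\Omega_m$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\mH^1(\R^{n-1})$ and $g\in\mH^1(\R^{n+1})$ be real and normalized. For $n=1$, take $f=1$ and $\cE[f]=0$. Apply Theorem~\ref{thm:transfer} to
\[
F(x,y,p,q)\coloneqq f(x)\,g(p,y,q),
\]
and view the resulting $G$ as a function of $\xi\coloneqq(p,y)\in\R^n$ and $\eta\coloneqq(x,q)\in\R^n$. By \eqref{eq:preserved}, $\norm G=1$ and $\cT[G]=\cT[F]=\cT[f]+\cT[g]$. Using \eqref{eq:transfer}, \eqref{eq:slices} and Lemma~\ref{lem:order} in this order, we obtain
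\begin{align*}
\cE[f]+\cE[g]&=\cT[F]+\int\big(W(x)+W(p,y,q)\big)\,F^2\\
&\geq\cT[G]+\int\big(W(\xi)+W(\eta)\big)\,G^2\\
&=\int_{\R^n}\cE[G(\cdot,\eta)]\dd\eta+\int_{\R^n}\cE[G(\xi,\cdot)]\dd\xi\\
&\geq E_n(v,w)\Big(\int_{\R^n}\norm{G(\cdot,\eta)}^2\dd\eta+\int_{\R^n}\norm{G(\xi,\cdot)}^2\dd\xi\Big)=2E_n(v,w).
\end{align*}
By Lemma~\ref{lem:order}, the infimum of the left-hand side over $f$ and $g$ is $E_{n-1}(v,w)+E_{n+1}(v,w)$.
\end{proof}

\begin{remark}[A remainder term]
Suppose that $E_{n+1}(v,w)$ is attained at a normalized state $\Psi$. Keeping the term $w(q-p)$ that was dropped in the proof of Theorem~\ref{thm:transfer}, the same argument gives
\[
E_{n+1}(v,w)+E_{n-1}(v,w)-2E_n(v,w)\geq\int_{\R^{n+1}}w\big(\max_jz_j-\min_jz_j\big)\,|\Psi(z)|^2\dd z .
\]
In particular, \eqref{eq:convexity} is then strict if $w>0$.
\end{remark}

\section*{AI disclosure}
This note, including its proofs, was written by an AI system.

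\begin{thebibliography}{99}

\bibitem{BS} F.~Brock and A.~Yu.~Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{Corso} T.~Carvalho Corso, \emph{Ground-state energy is always convex in the number of electrons for one dimensional systems}, arXiv preprint, November 2026.

\bibitem{DLN24} S.~Di Marino, M.~Lewin and L.~Nenna, \emph{Ground state energy is not always convex in the number of electrons}, J. Phys. Chem. A \textbf{128} (2024), arXiv:2409.08632.

\bibitem{DLN25} S.~Di Marino, M.~Lewin and L.~Nenna, \emph{Grand-canonical optimal transport}, Arch. Ration. Mech. Anal. \textbf{249} (2025), arXiv:2201.06859.

\bibitem{Ginibre} J.~Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. \textbf{16} (1970), 310--328.

\bibitem{Girardeau} M.~Girardeau, \emph{Relationship between systems of impenetrable bosons and fermions in one dimension}, J. Math. Phys. \textbf{1} (1960), 516--523.

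\bibitem{Griffiths} R.~B.~Griffiths, \emph{Correlations in Ising ferromagnets. I}, J. Math. Phys. \textbf{8} (1967), 478--483.

\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Poisson processes and a log-concave Bernstein theorem}, Studia Math. \textbf{247} (2019), 85--107.

\bibitem{Lieb83} E.~H.~Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem. \textbf{24} (1983), 243--277.

\bibitem{Lieb89} E.~H.~Lieb, \emph{Two theorems on the Hubbard model}, Phys. Rev. Lett. \textbf{62} (1989), 1201--1204.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

\bibitem{LM} E.~H.~Lieb and D.~Mattis, \emph{Theory of ferromagnetism and the ordering of electronic energy levels}, Phys. Rev. \textbf{125} (1962), 164--172.

\bibitem{PPLB} J.~P.~Perdew, R.~G.~Parr, M.~Levy and J.~L.~Balduz, \emph{Density-functional theory for fractional particle number: derivative discontinuities of the energy}, Phys. Rev. Lett. \textbf{49} (1982), 1691--1694.

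\bibitem{Sheffield} S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005), arXiv:math/0304049.

\bibitem{Simon} B.~Simon, \emph{Fifteen problems in mathematical physics}, in: Perspectives in Mathematics, Birkh\"auser, 1984, 423--454.

\end{thebibliography}

\end{document}
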